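\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\im}{Im}
\newcommand\s{\subseteq}
\newcommand\gch{\textup{\textsf{GCH}}}
\newcommand\sch{\textup{\textsf{SCH}}}
\newcommand\pmea{\textup{\textsf{PMEA}}}
\newcommand\ad{\textup{\textsf{AD}}}
\newcommand\T{\textup{\textsf{T}}}

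\begin{document}
\title[Measure for measure]{Measure for measure, below $\beth_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working below a Woodin cardinal, we construct a model in which, for every $\lambda<\beth_\omega$,
the product measure on ${}^\lambda2$ extends to a $\mathfrak c$-additive measure on all subsets.
The bound $\beth_\omega$ is exact: under the singular cardinals hypothesis,
an extension at $\lambda=\beth_\omega$ yields determinacy in $L(\mathbb R)$.

The main tool builds, over an extender ultrapower, as many mutually generic Cohen sets as desired out of a single one.
The consistency strength of the unrestricted product measure extension axiom is left open.
\end{abstract}
\subjclass[2020]{03E55, 03E35, 28E15}
\keywords{Product measure extension axiom, strongly tall cardinal, uniform ultrafilter, square}
\maketitle

\section{Introduction}
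\subsection{Extending product measures}
For a cardinal $\lambda$, let $\pmea(\lambda)$ assert that the usual measure on ${}^\lambda2$
extends to a $\mathfrak c$-additive measure defined on all subsets of ${}^\lambda2$.
The \emph{product measure extension axiom} $\pmea$ asserts this for every $\lambda$.
Kunen obtained it from a strongly compact cardinal (see \cite{Fle84,Fre}),
and Nyikos \cite{Nyi} showed that it makes all normal Moore spaces metrizable.
In the other direction, Fleissner \cite{Fle82} proved that this consequence requires inner models with measurable cardinals.
A wide gap separates the two bounds.

\begin{q}\label{q1}
How much of $\pmea$ can hold in the absence of the strength associated with strong compactness?
\end{q}

By a theorem of Gitik and Shelah \cite{GS01}, if $\mathfrak c$ is real-valued measurable, then $\pmea(2^{\mathfrak c})$ holds.
So a measurable cardinal takes care of all $\lambda\le\beth_2$.
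Our main result reaches every $\beth_n$.

\begin{mainthm}\label{thma}
Assume $\gch$, that $\square_\gamma$ holds for every infinite cardinal $\gamma$, and that there are infinitely many strong cardinals.
Then in some cofinality-preserving forcing extension, $\pmea(\lambda)$ holds iff $\lambda<\beth_\omega$.
\end{mainthm}

By \cite{SZ}, these hypotheses hold in the canonical inner models with infinitely many strong cardinals,
so they are weaker in consistency strength than one Woodin cardinal.

Behind Theorem~\ref{thma} is a statement about ultrafilters.
Following Hamkins \cite{Ham}, $\kappa$ is \emph{$\theta$-strongly tall} iff some $\kappa$-complete ultrafilter $Z$ has $j_Z(\kappa)>\theta$,
and it is \emph{strongly tall} iff this holds for all $\theta$.
Strongly compact cardinals are strongly tall, and Hamkins asked how the two notions compare.

\begin{mainthm}\label{thmb}
Under the hypotheses of Theorem~\ref{thma}, some cofinality-preserving forcing extension has a measurable cardinal $\kappa$ such that:
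\begin{enumerate}
\item $\beth_n(\kappa)$ is regular and carries a uniform $\kappa$-complete ultrafilter, for every $n<\omega$;
\item $\kappa$ is $\theta$-strongly tall for every $\theta<\beth_\omega(\kappa)$;
\item no successor cardinal carries a uniform countably complete ultrafilter. In particular, $\kappa$ is not $\kappa^+$-strongly compact.
\end{enumerate}
\end{mainthm}

The next theorem shows that both results stop at the right place.
It is in the spirit of \cite{Fle82} and may well be folklore.

\begin{mainthm}\label{thmc}
Let $\mu$ be a singular strong limit cardinal of countable cofinality with $2^\mu=\mu^+$.
Suppose that the product measure on ${}^\mu2$ extends to a countably additive measure on all subsets,
or that some uncountable $\kappa<\mu$ is $\mu$-strongly tall.
Then $\square_\mu$ fails, and hence $\ad$ holds in $L(\mathbb R)$.
\end{mainthm}

Thus Question~\ref{q1} has an exact answer for models of the singular cardinals hypothesis ($\sch$) without inner models of Woodin cardinals:
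$\pmea(\lambda)$ can hold for all $\lambda<\beth_\omega$, and cannot hold at $\beth_\omega$.
We fall short of a full answer, since we do not know whether a failure of $\sch$ lets one pass $\beth_\omega$.

The closest earlier work is that of Apter and Gitik \cite{AG},
who pursued strong tallness from strong and measurable cardinals by violating $\gch$.
As we recall it, their paper asserts that a fully strongly tall cardinal is consistent relative to a strong cardinal and a proper class of measurables.
We have not re-examined that argument and make no use of it.
By Theorem~\ref{thmc}, above a strongly tall cardinal, every singular strong limit of countable cofinality violates either $\sch$ or square,
and we do not see how that hypothesis could provide this.

\subsection{The method}
Given strong cardinals $\tau_0<\tau_1<\cdots$, we force $2^{\tau_n}=\tau_{n+1}$ for all $n$.
An embedding with critical point $\tau_{n+1}$ then lifts only if many further Cohen subsets of $\tau_n$ are supplied,
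so the ultrafilter it defines lives in an outer model.
To bring it down to our universe, we follow the embedding by an extender ultrapower with critical point $\tau_n$,
and \emph{construct} the missing Cohen sets over the new target.
This creates the same deficit at $\tau_{n-1}$. After finitely many repairs we reach $\tau_0$, where nothing is missing.

The idea of turning a generic ultrafilter into a genuine one by means of an ultrapower at a smaller cardinal appears in the work of Sheard \cite{She} and Gitik \cite{Git}.
The construction of a single generic over an extender ultrapower, and its surgical alteration, go back to Woodin (see \cite{Cum,Ham}).
Obtaining many Cohen sets from a few is the theme of \cite{GG}.
Our sparse sequences are a variant of the cofinal Kurepa families that Todor\v{c}evi\'c derives from squares \cite{Tod}.
What is added here is their combination in Theorem~\ref{stretch}, and the descent in Theorem~\ref{main}.

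\subsection{Organization}
Section~\ref{prelim} lists the standard results that we use.
Sections \ref{sparse} and \ref{cohen} develop the tools.
Theorem~\ref{thmb} is proved in Section~\ref{tall}, and Theorems \ref{thma} and \ref{thmc} in Section~\ref{measure}.

\section{Preliminaries}\label{prelim}
We call a poset \emph{$\rho$-closed} iff it has lower bounds for all descending sequences of length at most $\rho$.
$\add(\tau,I)$ consists of the partial functions from $I\times\tau$ to $2$ of size less than $\tau$.
The elements of $I$ are its \emph{rows}, and a generic filter is identified with its union.

\begin{fact}[see \cite{Cum}]\label{easton}
Let $\tau$ be an infinite cardinal and let $\mathbb A$ have the $\tau^+$-c.c.
\begin{enumerate}
\item \textup{(Easton's lemma)} If $\mathbb Q$ is $\tau$-closed, then $\mathbb A$ has the $\tau^+$-c.c.\ in $V^{\mathbb Q}$,
and every $\tau$-sequence of ordinals in $V^{\mathbb A\times\mathbb Q}$ lies in $V^{\mathbb A}$.
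\item If $N$ is an inner model with ${}^\tau N\s N$ and $\mathbb A\in N$, and $G\s\mathbb A$ is generic,
then $N[G]$ is closed under $\tau$-sequences in $V[G]$.
\end{enumerate}
\end{fact}

In the setting of Clause~(1), every maximal antichain of $\mathbb A$ in $V^{\mathbb Q}$ lies in $V$.
Consequently, any two $V$-generic filters for $\mathbb A$ and $\mathbb Q$ are mutually generic.

\begin{defn}
Let $\tau$ be inaccessible and $\cf(\theta)>\tau$.
A \emph{$(\tau,\theta)$-embedding} is a definable elementary embedding $i:V\rightarrow N$ with critical point $\tau$,
where $N$ is transitive, $V_\theta\s N$, $\theta<i(\tau)$, and
$$N=\{i(f)(a)\mid f:V_\tau\rightarrow V,\ a\in V_\theta\}.$$
\end{defn}

Such an $N$ is closed under $\tau$-sequences, because $V_\theta$ is.
We shall also need the following covering property, valid for every ordinal $\Lambda$:
\begin{equation}\label{cover}
\text{if }S\in N,\ S\s i(\Lambda)\text{ and }|S|^N\le i(\tau),\text{ then }S\s i(b)\text{ for some }b\in[\Lambda]^{\le\tau}.
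\end{equation}
Indeed, write $S=i(f)(a)$ with $f:V_\tau\rightarrow[\Lambda]^{\le\tau}$, and take $b:=\bigcup\im(f)$.

\begin{fact}[Gitik--Shelah, \cite{GS89}]\label{laver}
Every strong cardinal $\tau$ carries a \emph{Laver function} $\ell:\tau\rightarrow V_\tau$.
That is, for every successor cardinal $\theta>\tau$ and every $x\in V_\theta$, some $(\tau,\theta)$-embedding $i$ satisfies $i(\ell)(\tau)=x$.
\end{fact}

\begin{fact}[Solovay, \cite{Sol}; see also \cite{Fle84,Fre}]\label{solovay}
Let $Z$ be a $\kappa$-complete ultrafilter over a set $X$, where $\kappa>2^{\aleph_0}$, and let $(\mathbb B,\mathfrak m)$ be a probability algebra.
There is a $\mathbb B$-name $\dot m$ for a $\kappa$-additive probability measure on $\mathcal P(X)$ with the following property.
If $\dot A$ is a name for a subset of $X$ and $t$ is a real such that, for every $b\in\mathbb B$,
$$\{x\in X\mid \mathfrak m(b\wedge\|x\in\dot A\|)=t\cdot\mathfrak m(b)\}\in Z,$$
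then it is forced that $\dot m(\dot A)=t$.
\end{fact}

Here $\dot m(\dot A)$ is the Radon--Nikod\'ym derivative of $b\mapsto\lim_Z\mathfrak m(b\wedge\|x\in\dot A\|)$, evaluated at the generic.

\section{Interlude on sparse sequences}\label{sparse}
Throughout this section, $\tau$ is an inaccessible cardinal.

\begin{defn}
Let $\vec Z=\langle Z_\zeta\mid\zeta<\vartheta\rangle$ be a sequence of subsets of a set $X$.
An index $\zeta$ is \emph{new for} a set $b$ iff $b\cap Z_\zeta$ cannot be covered by fewer than $\tau$ sets from $\{Z_\xi\mid\xi<\zeta\}$.
The sequence is \emph{sparse over $X$} iff for every $b\in[X]^{\le\tau}$:
\begin{enumerate}
\item $b$ is covered by fewer than $\tau$ terms of $\vec Z$;
\item at most $\tau$ indices are new for $b$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{exists}
Assume $\gch$, and that $\square_\gamma$ holds for every cardinal $\gamma>\tau$ of cofinality $\tau$.
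Then over every set $X$ there is a sparse sequence all of whose terms have size at most $\tau$.
\end{lemma}
\begin{proof}
We begin with a way of refining sparse sequences.

\begin{claim}
Suppose that $\vec Z$ is sparse over $X$, and that $\vec a^\zeta$ is sparse over $Z_\zeta$ for each $\zeta$.
Then the concatenation of the sequences $\vec a^\zeta$ is sparse over $X$.
\end{claim}
\begin{proof}
Clause~(1) follows from the regularity of $\tau$.
For Clause~(2), suppose that the $\xi$-th term of $\vec a^\zeta$ is new for $b$ in the concatenation.
Then $\xi$ is new for $b\cap Z_\zeta$ in $\vec a^\zeta$.
Also, $\zeta$ is new for $b$ in $\vec Z$.
Otherwise, $b\cap Z_\zeta$ is covered by fewer than $\tau$ sets $b\cap Z_{\zeta'}$ with $\zeta'<\zeta$,
and each of these is covered by fewer than $\tau$ terms of $\vec a^{\zeta'}$.
So there are at most $\tau$ such pairs $(\zeta,\xi)$.
\end{proof}

We argue by induction on $\gamma:=|X|$. If $\gamma\le\tau$, the one-term sequence $\langle X\rangle$ works.
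So assume that $X=\gamma>\tau$. By the claim, it suffices to find a sparse sequence over $\gamma$ whose terms have size less than $\gamma$.

If $\cf(\gamma)\neq\tau$, let $Z_\zeta:=\zeta$ for $\zeta<\gamma$.
Clause~(1) is clear in both of the cases $\cf(\gamma)<\tau$ and $\cf(\gamma)>\tau$.
If $\zeta$ is new for $b$, then $\zeta=\sup\{\beta+1\mid\beta\in b\cap\zeta\}$, and this gives Clause~(2).

Now suppose that $\cf(\gamma)=\tau$. Fix:
\begin{itemize}
\item an increasing sequence of cardinals $\langle\gamma_x\mid x<\tau\rangle$ cofinal in $\gamma$, with $\gamma_0\ge\tau$;
\item an enumeration $\langle c_\beta\mid\beta<\gamma^+\rangle$ of $[\gamma]^{\le\tau}$;
\item a $\square_\gamma$-sequence $\langle C_\delta\mid\delta\in\acc(\gamma^+)\rangle$ with $\otp(C_\delta)<\gamma$ for all $\delta$, which is possible since $\gamma$ is singular.
\end{itemize}
For $\beta<\gamma^+$ and $x<\tau$, define $Z_{\beta,x}\s\gamma$ by recursion on $\beta$.
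Let $Z_{0,x}:=\emptyset$ and $Z_{\beta+1,x}:=Z_{\beta,x}\cup c_\beta$. For a nonzero limit ordinal $\delta$, let
$$Z_{\delta,x}:=\begin{cases}\bigcup_{\beta\in C_\delta}Z_{\beta,x},&\text{if }\otp(C_\delta)\le\gamma_x;\\
\emptyset,&\text{otherwise.}\end{cases}$$
By induction on $\delta$, we have that $|Z_{\delta,x}|\le\gamma_x$, that $Z_{\delta,x}$ is increasing in $x$, and that
\begin{equation}\label{absorb}
\text{for all }\beta<\delta\text{ and }x<\tau,\quad Z_{\beta,x}\s Z_{\delta,y}\text{ for all large enough }y<\tau.
\end{equation}
For \eqref{absorb} at a limit $\delta$, pass through an element of $C_\delta$ above $\beta$.

Order the pairs $(\beta,x)$ lexicographically. Clause~(1) holds since $c_\beta\s Z_{\beta+1,0}$.
Suppose that Clause~(2) fails for some $b\in[\gamma]^{\le\tau}$.
Then at least $\tau^+$ ordinals $\beta$ occur in pairs that are new for $b$.
Let $\delta<\gamma^+$ be the supremum of the first $\tau^+$ of them, so that $\cf(\delta)=\tau^+$.
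As $|b\times\tau|\le\tau$, there is a $\delta^*\in\acc(C_\delta)$ such that for every $y<\tau$ with $\otp(C_\delta)\le\gamma_y$,
$$b\cap Z_{\delta,y}\s\bigcup\nolimits_{\beta\in C_\delta\cap\delta^*}Z_{\beta,y}=Z_{\delta^*,y}.$$
The equality holds because $C_{\delta^*}=C_\delta\cap\delta^*$.
By \eqref{absorb}, whenever $\delta^*<\beta<\delta$ and $x<\tau$, the set $b\cap Z_{\beta,x}$ is contained in a single earlier term $Z_{\delta^*,y}$.
So no such pair $(\beta,x)$ is new for $b$, contradicting the choice of $\delta$.
\end{proof}

The next lemma injects an arbitrarily large ordinal of $N$ into a set of size $i(\tau)$, in a way that $N$ sees locally.

\begin{lemma}\label{inject}
Assume the hypotheses of Lemma~\ref{exists}.
Let $i:V\rightarrow N$ be a $(\tau,\theta)$-embedding, and let $\Lambda<\theta$.
Then there is an injection
$$e:i(\Lambda)\rightarrow V_\theta\times i(\tau)$$
such that $e\restriction i(b)\in N$ for every $b\in[\Lambda]^{\le\tau}$.
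\end{lemma}
\begin{proof}
Let $\langle a_\zeta\mid\zeta<\vartheta\rangle$ be sparse over $\Lambda$, with terms of size at most $\tau$.
For each $a\in[\Lambda]^{\le\tau}$, fix an injection $\pi_a:a\rightarrow\tau$.

Let $\eta<i(\Lambda)$. By \eqref{cover}, $\eta\in i(b)$ for some $b\in[\Lambda]^{\le\tau}$.
This $b$ is covered by fewer than $\tau$ terms, and $i$ commutes with unions of fewer than $\tau$ sets.
So there is a least $\zeta=\zeta(\eta)$ with $\eta\in i(a_\zeta)$. Put
$$e(\eta):=\bigl(a_\zeta,\ i(\pi_{a_\zeta})(\eta)\bigr).$$
The first coordinate is $a_\zeta$ itself, not its image under $i$, and it belongs to $V_\theta$. Clearly, $e$ is injective.

Fix $b\in[\Lambda]^{\le\tau}$. If $\eta\in i(b)$, then $\zeta(\eta)$ is new for $b$.
Otherwise, $b\cap a_{\zeta(\eta)}$ is covered by fewer than $\tau$ earlier terms, and $\eta$ lies in the image of one of them.
Therefore $e\restriction i(b)$ is definable from $i(b)$ and the list of the triples
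$$\bigl(a_\zeta,\ i(a_\zeta),\ i(\pi_{a_\zeta})\bigr),\qquad\zeta\text{ new for }b,$$
arranged in increasing order of $\zeta$. This list consists of at most $\tau$ elements of $N$, so it belongs to $N$.
\end{proof}

\section{Interlude on stretching a Cohen generic}\label{cohen}
In this section we assume the hypotheses of Lemma~\ref{exists}.
Let $\tau$ be a strong cardinal with Laver function $\ell$, and let $\rho<\tau$ be an infinite cardinal.

\begin{defn}\label{poset}
$\mathbb P$ is the Easton support iteration of length $\tau$ that forces with $\add(\alpha,\beta)$ at stage $\alpha$ provided that:
\begin{itemize}
\item $\alpha>\rho$ is a Mahlo cardinal and $\ell[\alpha]\s V_\alpha$;
\item $\ell(\alpha)$ is a pair of ordinals whose first entry is $\beta$.
\end{itemize}
All other stages are trivial. For an ordinal $\Lambda\ge\tau$, let
$$\mathbb R(\Lambda):=\mathbb P*\dot{\add}(\tau,\Lambda),$$
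where the second coordinate ranges over nice names of size at most $\tau$.
\end{defn}

By the usual analysis of Easton iterations under $\gch$ (see \cite{Cum}), $\mathbb P$ has size $\tau$,
and $\mathbb R(\Lambda)$ is $\rho$-closed, has the $\tau^+$-c.c., preserves cofinalities, and keeps $\tau$ inaccessible.
By our choice of names, $\mathbb R(\beta)\s\mathbb R(\Lambda)$ whenever $\tau\le\beta\le\Lambda$,
and $\mathbb R(\beta)\s V_\beta$ whenever $\beta>\tau$ is inaccessible.
Moreover, $\mathbb R(\Lambda)$ is computed correctly in every inner model that is closed under $\tau$-sequences.

In the next theorem, $\Lambda$ may be arbitrarily larger than the number $\beta$ of Cohen sets that have actually been added.

\begin{thm}\label{stretch}
Let $\tau\le\beta\le\Lambda$, and let $G*K$ be $\mathbb R(\beta)$-generic over $V$.
Then for $\theta:=|\Lambda|^+$ there are a $(\tau,\theta)$-embedding $i:V\rightarrow N$ and a filter $G'*K'\in V[G*K]$
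that is $i(\mathbb R(\Lambda))$-generic over $N$ and contains $i[G*K]$.
\end{thm}
\begin{proof}
By Fact~\ref{laver}, pick a $(\tau,\theta)$-embedding $i:V\rightarrow N$ with $i(\ell)(\tau)=(\beta,\Lambda)$.
Then $i(\mathbb P)$ factors as $\mathbb R(\beta)*\dot{\mathbb P}_{\mathrm{tail}}$.
Every nontrivial stage of the tail is an inaccessible of $N$ above $\Lambda$, and hence above $|V_\theta|^N$.
The set $I:=V_\theta\times i(\tau)$ has size $i(\tau)$ in $N$.
By Fact~\ref{easton}(2), $N[G*K]$ is closed under $\tau$-sequences in $V[G*K]$.

\begin{claim}
In $V[G*K]$ there is an $N[G*K]$-generic filter for
$$\mathbb T:=\mathbb P_{\mathrm{tail}}*\dot{\add}(i(\tau),I).$$
\end{claim}
\begin{proof}
In $N[G*K]$, the poset $\mathbb T$ is $|V_\theta|^N$-closed and has a dense subset of size $i(\tau)$.
Replacing it by an isomorphic copy of that dense subset,
we may assume that each of its subsets in $N[G*K]$ has an $\mathbb R(\beta)$-name in $i(V_{\tau+1})$.
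Such a name is of the form $i(f)(a)$ with $a\in V_\theta$ and $f:V_\tau\rightarrow V_{\tau+1}$ in $V$.

For each such $f$, let $D_f$ be the intersection of all those sets $i(f)(a)^{G*K}$, for $a\in V_\theta$, that are dense open in $\mathbb T$.
Then $D_f\in N[G*K]$, and it is dense open by the closure of $\mathbb T$.
There are only $\tau^+$ functions $f$, and $\mathbb T$ is $\tau$-closed in $V[G*K]$.
So some descending $\tau^+$-sequence meets every $D_f$, and it generates the required filter.
\end{proof}

The claim provides an $N$-generic filter $G'\s i(\mathbb P)$ that begins with $G*K$.
Writing $N':=N[G']$, it also provides a function $g:I\times i(\tau)\rightarrow2$ that is generic over $N'$ for $\add(i(\tau),I)^{N'}$.
As $i[G]=G\s G'$, the embedding lifts to $i:V[G]\rightarrow N'$.

Let $e:i(\Lambda)\rightarrow I$ be given by Lemma~\ref{inject}. Define $k:i(\Lambda)\times i(\tau)\rightarrow2$ by
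$$k(\eta,c):=\begin{cases}K(\xi,c),&\text{if }\eta=i(\xi)\text{ for some }\xi<\beta,\text{ and }c<\tau;\\
g(e(\eta),c),&\text{otherwise.}\end{cases}$$
Let $K'$ be the filter of all conditions in $\add(i(\tau),i(\Lambda))^{N'}$ that are contained in $k$.
Every $q\in K$ has size less than $\tau$, so $i(q)$ is the pointwise image of $q$, and hence $i(q)\in K'$.

\begin{claim}
$K'$ is generic over $N'$.
\end{claim}
\begin{proof}
Let $A\in N'$ be a maximal antichain. In $N'$ it has size at most $i(\tau)$, so its conditions mention at most $i(\tau)$ rows.
Since $i(\mathbb P)$ has size $i(\tau)$ in $N$, these rows are covered by a set of size $i(\tau)$ in $N$.
By \eqref{cover}, they all lie in $i(b)$ for some $b\in[\Lambda]^{\le\tau}$ in $V$.
Thus $A$ is a maximal antichain of $\add(i(\tau),i(b))^{N'}$.

Since $e\restriction i(b)$ is an injection in $N$, the function $(\eta,c)\mapsto g(e(\eta),c)$ on $i(b)\times i(\tau)$ is $N'$-generic for this poset.
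It disagrees with $k$ only on a subset of $i[b]\times\tau$.
The set of disagreements is a set of at most $\tau$ pairs of ordinals in $V[G*K]$, so it belongs to $N'$.
Flipping the values on this set is an automorphism of the poset that lies in $N'$.
Therefore $k\restriction(i(b)\times i(\tau))$ is $N'$-generic too, and it extends an element of $A$.
\end{proof}

So $G'*K'$ is as required.
\end{proof}

\section{Strongly tall cardinals}\label{tall}
This section is devoted to Theorem~\ref{main}, from which Theorem~\ref{thmb} follows at once.

\begin{defn}
$\T(\kappa,\lambda)$ asserts that there are a $\kappa$-complete ultrafilter $Z$ over some set $X$,
and $\lambda$ functions from $X$ to $\kappa$, any two of which differ on a set in $Z$.
\end{defn}

For an uncountable $\kappa$, this says that $|j_Z(\kappa)|\ge\lambda$. Constant functions witness $\T(\kappa,\kappa)$.

\begin{lemma}\label{compose}
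Suppose that $\kappa$ is uncountable and that $\T(\kappa,\tau)$ holds.
\begin{enumerate}
\item If some $\kappa$-complete ultrafilter $U$ has $|j_U(\tau)|\ge\lambda$, then $\T(\kappa,\lambda)$ holds.
\item If $2^{<\tau}=\tau$ and $\tau$ carries a uniform $\kappa$-complete ultrafilter, then $\T(\kappa,2^\tau)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ and $\langle f_\xi\mid\xi<\tau\rangle$ witness $\T(\kappa,\tau)$.
Let $\langle h_\alpha\mid\alpha<\lambda\rangle$ be functions into $\tau$ that are pairwise distinct modulo $U$.
The product ultrafilter
$$\{A\mid \{y\mid\{x\mid (y,x)\in A\}\in Z\}\in U\}$$
is $\kappa$-complete, and the functions $(y,x)\mapsto f_{h_\alpha(y)}(x)$ are pairwise distinct modulo it.

(2) For $s\in{}^\tau2$, consider the map $y\mapsto s\restriction y$ from $\tau$ into ${}^{<\tau}2$, a set of size $\tau$.
Any two of these maps differ on a final segment of $\tau$. Now apply Clause~(1).
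\end{proof}

\begin{thm}\label{main}
Assume $\gch$, and that $\square_\gamma$ holds for every infinite cardinal $\gamma$.
Let $\langle\tau_n\mid n<\omega\rangle$ be an increasing sequence of strong cardinals.
Put $\kappa:=\tau_0$ and $\mu:=\sup_n\tau_n$.
Then in some cofinality-preserving forcing extension, $2^\mu=\mu^+$, and for every $n<\omega$:
\begin{enumerate}
\item $2^{<\tau_n}=\tau_n$ and $2^{\tau_n}=\tau_{n+1}$;
\item $\tau_n$ carries a uniform $\kappa$-complete ultrafilter;
\item $\T(\kappa,\tau_n)$ holds.
\end{enumerate}
\end{thm}
\begin{proof}
For each $n$, apply Definition~\ref{poset} in $V$ with $\tau:=\tau_n$ and $\rho:=\tau_{n-1}$, where $\tau_{-1}:=\omega$.
Denote the resulting posets by $\mathbb R_n(\Lambda)$, and put $\mathbb R_n:=\mathbb R_n(\tau_{n+1})$.
We force with the full product $\mathbb R:=\prod_{n<\omega}\mathbb R_n$. Let $G=\prod_nG_n$ be generic.
Notation such as $\mathbb R_{\le n}$ and $G_{>n}$ refers to the corresponding subproducts.

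\begin{claim}
$\mathbb R$ preserves cofinalities. In $V[G]$, Clause~\textup{(1)} holds and $2^\mu=\mu^+$.
\end{claim}
\begin{proof}
The poset $\mathbb R_{\le n}$ has size $\tau_{n+1}$ and has the $\tau_n^+$-c.c., while $\mathbb R_{>n}$ is $\tau_n$-closed.
By Easton's lemma, every $\tau_n$-sequence of ordinals in $V[G]$ lies in $V[G_{\le n}]$.

By induction, each $\mathbb R_{\le n}$ preserves cofinalities.
Indeed, for $n>0$, regular cardinals $\le\tau_{n-1}$ are preserved by the previous paragraph and the induction hypothesis.
Larger ones remain regular in $V[G_n]$, and there $\mathbb R_{<n}$ has the $\tau_{n-1}^+$-c.c.
It follows that $\mathbb R$ gives no regular cardinal a new cofinality below $\mu$.
As $\mu$ is singular and $|\mathbb R|=\mu^+$, all cofinalities are preserved.

Counting nice $\mathbb R_{\le n}$-names shows that $2^{\tau_n}=\tau_{n+1}$.
In $V[G_n]$, the cardinal $\tau_n$ is inaccessible, and for $n>0$ the poset $\mathbb R_{<n}$ has size $\tau_n$ and the $\tau_{n-1}^+$-c.c.
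Counting nice names there shows that $2^{<\tau_n}=\tau_n$.
Finally, $\mu$ is a strong limit in $V[G]$ and $\mathbb R$ is $\omega$-closed, so $2^\mu=\mu^{\aleph_0}=\mu^+$.
\end{proof}

Clause~(3) follows from Clauses (1) and (2) by induction, using Lemma~\ref{compose}(2).
It remains to prove Clause~(2), so fix $n<\omega$.

\begin{claim}\label{descent}
For every $m\le n+1$, there are an elementary embedding $j_m:V\rightarrow M_m$ definable in $V$, and a filter $H_m\in V[G]$, such that:
\begin{enumerate}
\item[(a)] $j_{n+1}$ is the identity, and for $m\le n$, $j_m=i_m\circ j_{m+1}$ for some embedding $i_m$ of $V$ with critical point $\tau_m$;
\item[(b)] $M_m$ is transitive and closed under $\tau_m$-sequences in $V$;
\item[(c)] $H_m$ is $j_m(\mathbb R_{\ge m})$-generic over $M_m$, and it contains $j_m[G_{\ge m}]$.
\end{enumerate}
\end{claim}
\begin{proof}
We use downward recursion, starting from $M_{n+1}:=V$ and $H_{n+1}:=G_{\ge n+1}$.

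Let $m\le n$, and suppose that $j_{m+1}$ and $H_{m+1}$ are given. Put $\Lambda:=j_{m+1}(\tau_{m+1})$.
The embedding $j_{m+1}$ is the identity on $V_{\tau_{m+1}}$, and hence on $\mathbb R_m$.
By (b), we have $j_{m+1}(\mathbb R_m)=\mathbb R_m(\Lambda)$.
Apply Theorem~\ref{stretch} to $G_m$, with $\beta:=\tau_{m+1}$ and this $\Lambda$.
We obtain an embedding $i_m:V\rightarrow N_m$ and a filter $F\in V[G_m]$
that is $i_m(\mathbb R_m(\Lambda))$-generic over $N_m$ and contains $i_m[G_m]$.

Let $j_m:=i_m\circ j_{m+1}$ and $M_m:=i_m(M_{m+1})$, an inner model of $N_m$.
In $N_m$, the class $M_m$ is closed under $i_m(\tau_{m+1})$-sequences, and $N_m$ is closed under $\tau_m$-sequences in $V$. This gives (b).
Note that $F$ is $j_m(\mathbb R_m)$-generic over $M_m$ and contains $j_m[G_m]$.

Next, let $\mathbb Q:=j_{m+1}(\mathbb R_{>m})$, which is $\tau_m$-closed in $M_{m+1}$.
Let $F'$ be the filter on $i_m(\mathbb Q)$ generated by $i_m[H_{m+1}]$. We check that it is generic over $M_m$.
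Any dense open $D\s i_m(\mathbb Q)$ in $M_m$ has the form $i_m(f)(a)$,
where $f\in V$ maps $V_{\tau_m}$ to dense open subsets of $\mathbb Q$ lying in $M_{m+1}$.
By (b), $f\in M_{m+1}$. So $\bigcap\im(f)$ is a dense set in $M_{m+1}$, and it contains some $p\in H_{m+1}$.
Then $i_m(p)\in D\cap F'$.

In $M_m$, the poset $j_m(\mathbb R_m)$ has the $i_m(\tau_m)^+$-c.c., and $i_m(\mathbb Q)=j_m(\mathbb R_{>m})$ is $i_m(\tau_m)$-closed.
By the remark after Fact~\ref{easton}, $H_m:=F\times F'$ is generic over $M_m$. It contains $j_m[G_{\ge m}]$, so (c) holds.
\end{proof}

By Claim~\ref{descent}, $j_0$ lifts to an elementary embedding $j:V[G]\rightarrow M_0[H_0]$ that is definable in $V[G]$ and has critical point $\kappa$.
Let $h:=i_0\circ\cdots\circ i_{n-1}$, which is the identity if $n=0$. Then $j_0=h\circ i_n$.
Since $i_n$ has critical point $\tau_n$, every $\alpha<\tau_n$ satisfies
$$j(\alpha)=h(\alpha)<h(\tau_n)<h(i_n(\tau_n))=j(\tau_n).$$
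Therefore $\{A\s\tau_n\mid h(\tau_n)\in j(A)\}$ is a $\kappa$-complete ultrafilter in $V[G]$ that contains no bounded set.
As $\tau_n$ is regular, it is uniform.
\end{proof}

The following is the classical argument for reflection from a uniform ultrafilter, stated so as to cover measures as well.

\begin{lemma}\label{reflect}
Let $\gamma$ be an uncountable cardinal.
Suppose that some proper, countably complete, $\omega_1$-saturated ideal over $\gamma^+$ contains all bounded sets.
Then $\square_\gamma$ fails.
\end{lemma}
\begin{proof}
Since $\square_\gamma$ yields a nonreflecting stationary subset of $E^{\gamma^+}_\omega$,
it suffices to show that every stationary $S\s E^{\gamma^+}_\omega$ reflects.
Force with the positive sets. This is a c.c.c.\ forcing, and the generic ultrapower $j:V\rightarrow N$ is well-founded \cite{Sol}.
Put $\delta:=\sup(j[\gamma^+])$. The identity function witnesses that $\delta<j(\gamma^+)$.

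In the extension, $\gamma^+$ is regular, $S$ is stationary, and $j$ is continuous at all ordinals of countable cofinality.
So $\cf(\delta)>\omega$, and for every club $C\s\delta$, the set $j^{-1}[C]$ is $\omega$-closed and unbounded in $\gamma^+$, and thus meets $S$.
Hence $j(S)\cap\delta$ is stationary in $N$. By elementarity, $S$ reflects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Pass to the model of Theorem~\ref{main}. There $\beth_n(\kappa)=\tau_n$ for all $n$, and Clauses (1) and (2) of Theorem~\ref{thmb} follow.
Since cardinals are preserved, $\square_\gamma$ still holds for every $\gamma$.
So Clause~(3) follows from Lemma~\ref{reflect}, together with the fact that $\omega_1$ is not measurable.
\end{proof}

\section{The product measure}\label{measure}
We first establish the obstruction at singular strong limits.

\begin{proof}[Proof of Theorem~\ref{thmc}]
Suppose that the product measure on $X:={}^\mu2$ has a countably additive extension to $\mathcal P(X)$.
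Let $A\s X$ with $|A|<\mu$. Since $2^{|A|}<\mu$, there are distinct coordinates $\langle\alpha_k\mid k<\omega\rangle$
such that $x(\alpha_k)=x(\alpha_0)$ for all $x\in A$ and $k<\omega$. So $A$ is null.

Suppose instead that $Z$ and $\langle f_\alpha\mid\alpha<\mu\rangle$ witness $\T(\kappa,\mu)$.
Push $Z$ forward to $X:={}^\mu\kappa$ along the map $y\mapsto\langle f_\alpha(y)\mid\alpha<\mu\rangle$.
If $A\s X$ and $|A|<\mu$, then $\kappa^{|A|}<\mu$, so two distinct coordinates agree throughout $A$.
Thus $A$ is null for the resulting two-valued measure.

In both cases $|X|=\mu^+$. As $\cf(\mu)=\omega$, every subset of $X$ of size at most $\mu$ is null.
By Lemma~\ref{reflect}, $\square_\mu$ fails.
Steel \cite{Ste} proved that the failure of square at a singular strong limit cardinal implies that $\ad$ holds in $L(\mathbb R)$.
\end{proof}

The passage from ultrafilters to measures is Kunen's argument \cite{Fle84}, which needs only $\T(\kappa,\lambda)$.

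\begin{lemma}\label{random}
Suppose that $\kappa$ is inaccessible, $\lambda>\kappa$, and $\T(\kappa,\lambda)$ holds.
After adding $\kappa$ random reals, $\mathfrak c=\kappa$ and $\pmea(\lambda)$ holds.
\end{lemma}
\begin{proof}
Let $Z$ over $X$ and $\langle f_\alpha\mid\alpha<\lambda\rangle$ witness $\T(\kappa,\lambda)$.
Discarding at most $\kappa$ of the functions, we may assume that none of them is constant modulo $Z$.
Let $(\mathbb B,\mathfrak m)$ be the measure algebra of ${}^\kappa2$, and let $r\in{}^\kappa2$ be the generic point.
In the extension, $\mathfrak c=\kappa$. Let $m$ be the measure given by Fact~\ref{solovay}, and define $\Phi:X\rightarrow{}^\lambda2$ by
$$\Phi(x)(\alpha):=r(f_\alpha(x)).$$

Let $C\s{}^\lambda2$ be a cylinder that prescribes the values at $k$ distinct coordinates $\alpha_1,\ldots,\alpha_k$,
and let $\dot A$ be the natural name for $\Phi^{-1}[C]$.
Every $b\in\mathbb B$ depends only on a countable set $s\s\kappa$.
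For $Z$-almost all $x$, the ordinals $f_{\alpha_1}(x),\ldots,f_{\alpha_k}(x)$ are distinct and lie outside $s$.
For such $x$,
$$\mathfrak m(b\wedge\|x\in\dot A\|)=2^{-k}\cdot\mathfrak m(b).$$
Hence $m(\Phi^{-1}[C])=2^{-k}$.

So $Y\mapsto m(\Phi^{-1}[Y])$ is a $\mathfrak c$-additive measure on $\mathcal P({}^\lambda2)$ that agrees with the product measure on cylinders.
It therefore agrees with it on the $\sigma$-algebra that they generate, and on the completion of that $\sigma$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Add $\kappa$ random reals to the model of Theorem~\ref{main}.
This is a c.c.c.\ forcing of size $\kappa$.
So in the extension, $\beth_{n+1}=\tau_n$ for all $n$, $\beth_\omega=\mu$, $2^\mu=\mu^+$, and $\square_\mu$ holds.
By Lemma~\ref{random}, $\pmea(\tau_n)$ holds for every $n>0$. By Theorem~\ref{thmc}, $\pmea(\mu)$ fails.
Finally, $\pmea(\lambda)$ implies $\pmea(\lambda')$ for all $\lambda'\le\lambda$, by projecting.
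\end{proof}

We close by isolating what would carry the induction past $\beth_\omega$.

\begin{proposition}
Let $\mu>\kappa>\omega$ be a strong limit cardinal of countable cofinality such that $\T(\kappa,\lambda)$ holds for all $\lambda<\mu$.
If $\nu:=2^\mu$ is regular and carries a uniform $\kappa$-complete ultrafilter $U$, then $\T(\kappa,\nu^+)$ holds.
\end{proposition}
\begin{proof}
There are $\nu^+$ pairwise eventually different functions from $\nu$ to $\nu$, so $|j_U(\nu)|>\nu$.
Since $\nu=\mu^{\aleph_0}$, we have $|j_U(\nu)|\le|j_U(\mu)|^{\aleph_0}$.
As $\nu^{\aleph_0}=\nu$, it follows that $|j_U(\mu)|>\nu$.
But $j_U$ is continuous at $\mu$, so $|j_U(\tau)|>\nu$ for some cardinal $\tau<\mu$. Now apply Lemma~\ref{compose}(1).
\end{proof}

\begin{q}
Is the hypothesis of this proposition consistent with $\square_\mu$? Can it be obtained from less than a Woodin cardinal?
\end{q}

\end{document}
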